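# Degrees of vector invariants in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a reductive group in characteristic $p>0$, let $V$ be an $H$-module of dimension $n$, and let $\beta(V,d)$ be the largest degree needed to generate the invariants of $d$ vectors. In characteristic 0, Weyl's polarization theorem bounds this number independently of $d$. In characteristic $p$ it can grow linearly, and linear upper bounds are known for finite groups and for quivers. We show that linear growth is not the rule. If the identity component of $H$ is not a torus, then for every $N$ there is a fixed $V$ with $\beta(V,d)\ge d^N$ for all large $d$. This happens already for $SL_2$, for every $p$. In the other direction, we prove that $\beta(V,d)\le d^{Cd^n}$ for every $H$ and $V$, with $C$ independent of $d$.

## §1. Introduction

Fix an algebraically closed field $k$, a reductive group $H$ over $k$ (not necessarily connected) and an $H$-module $V$ of dimension $n$. Write $\beta(V,d)$ for the least $b$ such that $k[V^d]^H$ is generated in degrees at most $b$. In characteristic 0, the polarizations of the invariants of $n$ vectors generate all vector invariants [W; p.44], so $\beta(V,d)\le\beta(V,n)$.

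From now on char $k=p>0$. The polarized invariants still separate orbits as well as all invariants do [DKW], and Grosshans showed that every invariant has a $p^m$-th power in the algebra they generate [G; Corollary 9]. They generate all invariants when that algebra has a good filtration [G; Corollary 14], and in several situations where $p$ is large [K], [DM2]. None of these results controls the generators which are missing in general. We therefore ask: how fast can $\beta(V,d)$ grow with $d$?

The known answers are linear. If $H$ is finite, acts faithfully and has order divisible by $p$, then $\beta(V,d)$ grows at least linearly by Richman's theorem [R] and at most linearly by Symonds' theorem [S]. For invariants of $m\times m$ matrices with $p\le m$, there is a linear lower bound [DKZ] and a linear upper bound [DM1]. We know of no earlier example of faster growth, and of no published upper bound in terms of $d$ which applies to all reductive groups. We prove the following.

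- If the identity component of $H$ is not a torus, then for every $N$ there is a module $V$ with $\beta(V,d)\ge d^N$ for all large $d$ (Theorem 7).
- For every $H$ and $V$ there is a constant $C$ with $\beta(V,d)\le d^{Cd^n}$ for all $d\ge2$ (Theorem 14).

Thus a connected reductive group has one of two behaviors. Either it is a torus and $\beta(V,d)$ is always bounded, or no single exponent $N$ bounds the growth for all of its modules. We do not decide whether the growth is polynomial for each fixed $V$.

**Notation.**

$M^H$: the invariants in a rational $H$-module $M$.

$M^{(r)}$: the $r$th Frobenius twist of $M$.

$M_L$: the space $M\otimes_kL$, for a field $L\supset k$.

$M_{n,d}$: the space of $n\times d$ matrices, identified with $V^d$.

$C$: a constant which depends only on data declared to be fixed, and which may change from line to line.

In §2, we construct one linear system on the $t$th tensor power of a module for a finite group, whose solutions involve the $t^N$-th power of a parameter. In §3, we turn this system into covariants of $H$ and deduce the lower bound. In §4 and §5, we prove effective finiteness and vanishing statements. In §6, we combine them by induction on the rank of an $n\times d$ matrix to obtain the upper bound.

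Several ideas come from elsewhere. The nested counters of §2 are in the spirit of [MM]. The spaces on which they act are graded pieces of bigraded local cohomology; compare [HR]. Stabilizers of points are used for degree lower bounds in [DM3]. The Nullstellensatz step in Lemma 4 is the description of relative trace ideals in [F]. In characteristic 0, modules over $k[M_{n,\infty}]$ are analyzed rank by rank in [SS].

## §2. A linear system on tensor powers

Let $S^r$ be the space of forms of degree $r$ in $u,v$, with basis $e_i=u^{r-i}v^i$, and let $D^r$ be its dual. For $t\ge1$ put
$$\Lambda^{r,s}=S^{t+r}\otimes D^{t-s},\qquad \Lambda=\bigoplus_{r,s\in\mathbf Z}\Lambda^{r,s},\qquad \iota=\sum_i e_i\otimes e_i^*\in\Lambda^{0,0}.$$
Multiplication by $u$ or $v$ on the first factor raises $r$ by 1. The transposed maps $u',v'$ on the second factor raise $s$ by 1. Hence $\Lambda^{\otimes N}$ is a $\mathbf Z^{2N}$-graded module over a polynomial ring $\mathcal R$ in $4N$ variables.

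**Definition.** A *system* consists of finitely many unknowns, each of prescribed degree in $\mathbf Z^{2N}$, and finitely many homogeneous linear equations with coefficients in $\mathcal R+\Theta\mathcal R$. Here $\Theta$ is a scalar parameter.

**Lemma 1.** For each $N\ge0$ there is a system, with two distinguished unknowns $a,a'$ of degree 0, which has the following property. Let $t\ge1$, let $\Theta$ be a non-zero element of a field $L\supset k$, and let $Y$ be an $L$-vector space. Then the pairs $(a,a')$ occurring in solutions in $\Lambda^{\otimes N}\otimes Y$ are exactly the pairs
$$(\iota^{\otimes N}\otimes y,\ \Theta^{t^N}\iota^{\otimes N}\otimes y),\qquad y\in Y.$$

**Proof.** For $N=0$ take the equation $a'=\Theta a$. For $N>0$, let $u,v,u',v'$ act on the last factor $\Lambda$. Take a copy of the system for $N-1$, with all unknowns of degree $(1,1)$ in the last factor, and call its distinguished unknowns $b,b'$. Add unknowns $a,a',\xi$ of degree 0 and unknowns $\eta,\eta'$ of degree $(-1,0)$ in the last factor and 0 elsewhere. Add the equations
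$$b=vu'\xi,\quad b'=uv'\xi,\quad uv'a=vu'a,\quad uv'a'=vu'a',\quad \xi-a=v\eta,\quad \xi-a'=u\eta'.$$

Write $\xi_{il}$ for the coefficient of $e_i\otimes e_l^*$ in the last factor, and set $\xi_{-1,l}=\xi_{t+1,l}=0$. For $0\le i\le t+1$ and $0\le l\le t-1$,
$$(uv'\xi)_{il}=\xi_{i,l+1},\qquad (vu'\xi)_{il}=\xi_{i-1,l}.$$
So, for $c\ne0$, the equation $uv'\xi=c\,vu'\xi$ says that $\xi$ is diagonal and $\xi_{ii}=c^i\xi_{00}$.

Apply the induction hypothesis with $\Lambda^{1,1}\otimes Y$ in place of $Y$. The conditions involving $b,b'$ then say that $\xi$ is diagonal, that $\xi_{00}\in\iota^{\otimes(N-1)}\otimes Y$, and that $\xi_{ii}=\Theta^{it^{N-1}}\xi_{00}$. The next two equations say that $a$ and $a'$ are diagonal with constant diagonal entries. The last two are solvable exactly when these entries are $\xi_{00}$ and $\xi_{tt}$, respectively. □

**Proposition 2.** Let $\Gamma=(\mathbf Z/p)^{4N}$. There are finite-dimensional $k\Gamma$-modules $U,A,B$, homomorphisms $f,f':A\to B$ and, for all large $t$, linear functionals $\lambda,\lambda'$ on $(A\otimes U^{\otimes t})^\Gamma$ with the following property. For $\Theta\ne0$ in any field $L\supset k$, every solution $a\in(A\otimes U^{\otimes t})^\Gamma_L$ of
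$$f(a)+\Theta f'(a)=0\tag{1}$$
satisfies $\lambda'(a)=\Theta^{t^N}\lambda(a)$, and some solution has $\lambda(a)\ne0$.

**Proof.** Let $\Gamma_0=(\mathbf Z/p)^2$. The ring $H^*(\Gamma_0,k)$ contains a polynomial ring $k[u,v]$, with $u,v$ of degree 2, as a direct summand of $k[u,v]$-modules. By Tate duality, $\hat H^{-j-1}(\Gamma_0,k)$ is dual to $H^j(\Gamma_0,k)$, and $u,v$ act there by the transposed maps.

Let $\Omega^jk$ denote the Heller shifts of $k$. Tensor products add the exponents $j$, up to projective summands. So, for $t$ large compared with $|r|$ and $|s|$,
$$\hat H^0\big(\Omega^{-2r}k\otimes(\Omega^{-2}k)^{\otimes t}\big)=H^{2(t+r)},\qquad \hat H^0\big(\Omega^{1-2s}k\otimes(\Omega^{2}k)^{\otimes t}\big)=(H^{2(t-s)})^*.$$
These spaces have $S^{t+r}$ and $D^{t-s}$ as direct summands, compatibly with $u$ and $v$. Multiplication by a monomial in $u,v$ is induced by a homomorphism between the first tensor factors, chosen independently of $t$.

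Write $\Gamma=\Gamma_0^{2N}$. For $\sigma=(r_1,s_1,\dots,r_N,s_N)$, form the external tensor products
$$U=\boxtimes_{j=1}^N(\Omega^{-2}k\boxtimes\Omega^2k),\qquad A_\sigma=\boxtimes_{j=1}^N(\Omega^{-2r_j}k\boxtimes\Omega^{1-2s_j}k).$$
Then $(A_\sigma\otimes U^{\otimes t})^\Gamma$ maps onto the tensor product $T_\sigma$ of the $2N$ Tate groups. The kernel is the image of $(Q_\sigma\otimes U^{\otimes t})^\Gamma$, where $Q_\sigma\to A_\sigma$ is the sum of the $2N$ maps obtained by replacing one factor of $A_\sigma$ by its projective cover. The degree $\sigma$ part of $\Lambda^{\otimes N}$ is a direct summand of $T_\sigma$, compatibly with $\mathcal R$.

Now take the system of Lemma 1. Each unknown of degree $\sigma$ contributes a summand $A_\sigma$ to $A$. Each equation of degree $\sigma$ contributes a summand $A_\sigma$ to $B$ and a summand $Q_\sigma$ to $A$. Define $f+\Theta f'$ by the homomorphisms representing the coefficients, together with the maps $Q_\sigma\to A_\sigma$.

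A solution of (1) projects to a solution in $\Lambda^{\otimes N}_L$. Conversely, a solution in $\Lambda_L^{\otimes N}$ lifts to a solution of (1), because the summands $Q_\sigma$ absorb the errors. Let $\lambda,\lambda'$ read off the coefficient of $(e_0\otimes e_0^*)^{\otimes N}$ in the two distinguished unknowns. □

## §3. The lower bound

Until Theorem 7, $H$ is simple of adjoint type. Fix $N$ and the data of Proposition 2. Let $L=k(\theta)$ be a rational function field, with algebraic closure $\bar L$.

**A family of finite subgroups.** Fix a closed embedding $H\subset SL(E)$ and a root subgroup $c\mapsto h_c$. On $E$ we have $h_c=\sum_{j\in J}c^jX_j$, where $J$ is finite, $1\in J$ and all $X_j\ne0$. The $X_j$ have distinct weights, so they are linearly independent.

Choose a finite additive subgroup $K_0\subset k$ of order greater than $\max J$. Embed $\Gamma$ in $k$ so that $\Gamma\cap K_0=0$. Inside $L$, put
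$$K'=K_0\oplus\mathbf F_p\theta,\qquad K=K'\oplus\Gamma,\qquad |K|=m=p^r.$$
Modules for $\Gamma=K/K'$ are regarded as $H\times K$-modules on which $H$ acts trivially. If $H\times K$ acts on a module or a variety, then $\kappa\mapsto(h_\kappa,\kappa)$ gives an action of $K$ defined over $L$. We call it the *twisted action*.

Let $F=St_r\otimes St_r$, where $St_r$ is the $r$th Steinberg module of the simply connected cover. This is an $H$-module.

**Lemma 3.** $F_L$ is a free $LK$-module under $\kappa\mapsto h_\kappa$.

**Proof.** Write $h_c=\sum c^jX^{(j)}$ on $F$. The module $F$ is projective for the $r$th Frobenius kernel [J; II.10.2], hence free over the algebra spanned by the $X^{(j)}$ with $j<m$. So $X^{(m-1)}$ has rank $(\dim F)/m$.

The polynomial $\prod_{\kappa\in K}(x-\kappa)$ is additive and its derivative is a non-zero constant. Expanding its logarithmic derivative shows that $\sum_\kappa\kappa^j$ vanishes for $j<m-1$ and not for $j=m-1$. Thus $\sum_\kappa h_\kappa$ is a non-zero multiple of $X^{(m-1)}$ plus terms which raise weights further. Its rank is therefore at least $(\dim F)/m$, which forces $F_L$ to be free. □

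**A finite covering.** Let $F_0$ be a free $kK$-module of dimension $\dim F$, with a basis permuted freely by $K$. Let $(b_\kappa)_{\kappa\in K}$ be one orbit in this basis. Then $K$ is a group of permutation matrices in $\Sigma=GL_{\dim F}(\mathbf F_p)\subset GL(F_0)$. Let $H$ act on $\operatorname{End}E$ by left multiplication, and put
$$Y=\operatorname{Hom}(F,\operatorname{End}E)\oplus S^m(\operatorname{End}E),\qquad X=\operatorname{Iso}(F_0,F)\times Y.$$
The group $H\times\Sigma$ acts on $X$ by $(h,\sigma)(g,y)=(hg\sigma^{-1},hy)$. Consider the $H$-equivariant map
$$\pi:X\to V_0=\operatorname{Hom}(F^{(1)},F)\oplus Y,\qquad \pi(g,y)=(g\,(g^{(1)})^{-1},y).$$
By Lang's theorem, $k[X]^\Sigma=k[V_0][1/\det]$. The function $\det$ is $H$-invariant.

By Lemma 3 there is an $LK$-isomorphism $g_\theta:(F_0)_L\to F_L$. Let $\phi_\theta:F_L\to(\operatorname{End}E)_L$ send $g_\theta b_\kappa$ to $h_\kappa$ and the images of the other basis vectors to 0. Let $\omega_\theta=\prod_\kappa h_\kappa\in S^m(\operatorname{End}E)_L$. The point
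$$\xi_\theta=(g_\theta,\phi_\theta,\omega_\theta)\in X(L)$$
is fixed by the twisted action of $K$. An element of $H(\bar L)$ fixing $\omega_\theta$ permutes its linear factors up to scalars. Since $H$ contains no non-trivial scalars, that element is some $h_\kappa$.

**Lemma 4.** There are a finite-dimensional $H\times K$-module $W$, an equivariant morphism $c:X\to W$, invariant linear functionals $\ell_0,\ell_1$ on $W$ and a power $\Theta=\theta^e$, $e\ge1$, such that

(a) $\ell_0(c(\xi_\theta))\ne0$;

(b) $\ell_1(w)=\Theta\ell_0(w)$ whenever $w\in W_L$ is fixed by the twisted action of $K'$.

**Proof.** Let $Z\subset X(\bar L)$ be the fixed locus of the twisted action of $K'$. For a point $(g,\phi,\omega)$ of $X$, put $P_\kappa=\phi(gb_\kappa)\in\operatorname{End}E$ and $Y_\kappa=\operatorname{adj}(P_0)P_\kappa$. The entries of $Y_\kappa$ are $H$-invariant functions defined over $k$.

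On $Z$ we have $P_\kappa=h_\kappa P_0$ for $\kappa\in K'$. By interpolation on $K_0$, there are $k$-linear combinations $Y^j$ of the $Y_\kappa$, $\kappa\in K_0$, which equal $\operatorname{adj}(P_0)X_jP_0$ on $Z$. Therefore $Y_\theta=\sum_{j\in J}\theta^jY^j$ on $Z$.

Let $\zeta=\bigwedge_{j\in J}Y^j$, and let $\zeta'$ be obtained by replacing $Y^1$ with $Y_\theta$. Then $\zeta'=\theta\zeta$ on $Z$. Also $\zeta(\xi_\theta)\ne0$, since $P_0=1$ at $\xi_\theta$. Choose a coordinate of $\zeta$ which is non-zero at $\xi_\theta$, and the same coordinate of $\zeta'$. Let $z_0,z_1$ be the products of their $K$-translates. On $H$-invariant functions the ordinary and twisted actions agree, and the twisted action preserves $Z$ and $\xi_\theta$. So $z_0,z_1\in k[X]^{H\times K}$ satisfy $z_0(\xi_\theta)\ne0$ and $z_1=\theta^mz_0$ on $Z$.

Now let $K'$ act on $\bar L[X]$ by the twisted action. Let $I$ be the ideal of $\bar L[X]^{K'}$ consisting of the invariants which lie in $\sum_{\kappa\in K'}(\kappa-1)\bar L[X]$. Suppose $\xi\notin Z$ has stabilizer $K''\ne K'$. Choose a $K''$-invariant function which is 1 at $\xi$ and 0 on the rest of its orbit. Its trace from $K''$ to $K'$ is 1 at $\xi$, and lies in $I$ because $p$ divides $[K':K'']$. By the Nullstellensatz, there is a power $q$ of $p$ with
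$$z_1^q-\theta^{mq}z_0^q=\sum_{\kappa\in K'}(\kappa-1)f_\kappa,\qquad f_\kappa\in\bar L[X].$$
Let $W^*\subset k[X]$ be a finite-dimensional $H\times K$-submodule which contains $z_0^q,z_1^q$ and whose $\bar L$-span contains the $f_\kappa$. Let $c$ be evaluation, $\ell_i=z_i^q$ and $\Theta=\theta^{mq}$. □

Define the $H\times K$-module
$$M=\{(a,w)\in A\oplus(W\otimes B):\ \ell_0(w)=f'(a),\ \ell_1(w)=-f(a)\}.$$
We apply $\lambda$ and $\lambda'$ to elements of $M\otimes U^{\otimes t}$ through their $A$-components.

**Lemma 5.** Let $t$ be large.

(a) If $\mu\in(M\otimes U^{\otimes t})_L$ is fixed by the twisted action of $K$, then $\lambda'(\mu)=\Theta^{t^N}\lambda(\mu)$.

(b) There is an $H\times K$-equivariant morphism $s:X\to M\otimes U^{\otimes t}$ with $\lambda(s(\xi_\theta))\ne0$.

**Proof.** Write $\mu=(a,w)$. Then $a$ is $\Gamma$-invariant. Since $K'$ acts trivially on $B\otimes U^{\otimes t}$, Lemma 4(b) gives $\ell_1(w)=\Theta\ell_0(w)$. This is equation (1), and (a) follows from Proposition 2.

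For (b), take a solution $a(\Theta)$ of (1) with coefficients in $k[\Theta]$, of degree $j$, such that $\lambda(a(\Theta))\ne0$. Put $x_i=\ell_i\circ c$ and $\tilde a=x_0^ja(x_1/x_0)$. Then $x_0f(\tilde a)+x_1f'(\tilde a)=0$. Hence
$$s=(x_0\tilde a,\ c\otimes f'(\tilde a))$$
takes values in $M\otimes U^{\otimes t}$, and it is equivariant. By Lemma 4, $x_0\ne0$ and $x_1/x_0=\Theta$ at $\xi_\theta$. So $\lambda(s(\xi_\theta))\ne0$. □

The next lemma removes the auxiliary group $K$.

**Lemma 6.** Let $Q$ be a finite-dimensional $H\times K$-module. There are a finite-dimensional $H$-module $\tilde Q$, on which $K$ acts trivially, an $H\times K$-equivariant morphism $i_Q:X\to\operatorname{Hom}(Q,\tilde Q)$, and a linear map $e_Q:\tilde Q_L\to Q_L$ commuting with the twisted action, such that $e_Q\circ i_Q(\xi_\theta)=\mathrm{id}$.

**Proof.** For $\xi=(g,y)$ and $\xi'=(g',y')$, let $\varphi(\xi,\xi')$ be the product of the diagonal entries of $g'^{-1}g$. This function is invariant under the diagonal action of $H\times K$. Moreover $\varphi(\xi,\xi)=1$, and $\varphi(\kappa\xi,\xi)=0$ for non-trivial $\kappa\in K$.

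For $\mu\in Q$, let $i_Q(\xi')\mu$ be the map
$$\xi\mapsto\sum_{\kappa\in K}\varphi(\kappa^{-1}\xi,\xi')\,\kappa\mu .$$
It lies in the $H$-module $(k[X]\otimes Q)^K$. As $\xi'$ and $\mu$ vary, these maps span a finite-dimensional submodule $\tilde Q$. The invariance of $\varphi$ makes $i_Q$ equivariant.

Let $e_Q$ be evaluation at $\xi_\theta$. Then $e_Q\circ i_Q(\xi_\theta)=\mathrm{id}$. For $s\in\tilde Q$,
$$(h_\kappa s)(\xi_\theta)=h_\kappa s(h_\kappa^{-1}\xi_\theta)=h_\kappa s(\kappa\xi_\theta)=h_\kappa\kappa\,s(\xi_\theta),$$
so $e_Q$ commutes with the twisted action. □

**Theorem 7.** Let $H$ be a reductive group whose identity component is not a torus. For every $N$ there is an $H$-module $V$ such that $\beta(V,d)\ge d^N$ for all sufficiently large $d$.

**Proof.** First let $H$ be simple and adjoint. Consider the $k[V_0]^H$-module of covariants
$$\mathcal C_t=(k[V_0]\otimes\tilde M\otimes\tilde U^{\otimes t})^H.$$
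The point $y_\theta=\pi(\xi_\theta)$ is fixed by every $h_\kappa$. So, for $s\in\mathcal C_t$, the vector $(e_M\otimes e_U^{\otimes t})\,s(y_\theta)$ is fixed by the twisted action. Let $\lambda(s),\lambda'(s)\in L$ be the values of $\lambda,\lambda'$ on it. By Lemma 5(a),
$$\lambda'(s)=\theta^{et^N}\lambda(s).\tag{2}$$

*Some $s\in\mathcal C_t$ has $\lambda(s)\ne0$.* Apply $i_M\otimes i_U^{\otimes t}$ to the morphism of Lemma 5(b). This gives an $H$-equivariant, $K$-invariant morphism $s':X\to\tilde M\otimes\tilde U^{\otimes t}$. For $\psi\in k[X]^{H\times K}$, the trace $\sum_{\sigma\in\Sigma/K}\sigma(\psi s')$ becomes an element of $\mathcal C_t$ after multiplication by a power of $\det$. The value of the trace at $y_\theta$ is
$$\sum_{\sigma\in\Sigma/K}\psi(\sigma^{-1}\xi_\theta)\,s'(\sigma^{-1}\xi_\theta).$$

The point $\sigma^{-1}\xi_\theta$ lies in the $H\times K$-orbit of $\xi_\theta$ only if $\sigma\in K$. Indeed, an element of $H$ involved must fix $\omega_\theta$, so it is some $h_\kappa$, and $\Sigma$ acts freely on $X$. All $H\times K$-orbits in $X$ are closed, because the stabilizers are finite. Hence some invariant $\psi$ with coefficients in $\bar L$ is 1 at $\xi_\theta$ and 0 at the other points in the sum. For this $\psi$ the sum is $s'(\xi_\theta)$, which gives a non-zero value of $\lambda$. By linearity, some $\psi$ defined over $k$ also gives a non-zero value.

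*Such an $s$ has large degree.* Let $\rho\in k[\theta]$ be a common denominator for the entries of $y_\theta$, $e_M$ and $e_U$. If $s$ is homogeneous of degree $D$, then $\rho^{D+t+1}\lambda(s)$ and $\rho^{D+t+1}\lambda'(s)$ are polynomials in $\theta$ of degree at most $C(D+t+1)$. Here $C$ is independent of $t$. If $\lambda(s)\ne0$, then (2) gives $t^N\le C(D+t+1)$.

The elements with $\lambda(s)=0$ form a proper $k[V_0]^H$-submodule of $\mathcal C_t$. So $\mathcal C_t$ needs a generator of degree at least $t^N/C-t-1$.

Now $\mathcal C_t$ is the component of $k[V_0\oplus\tilde M^*\oplus(\tilde U^*)^t]^H$ which is linear in each of the last $t+1$ arguments. If this algebra is generated in degrees at most $b$, then $\mathcal C_t$ is generated over $k[V_0]^H$ by products of at most $t+1$ multihomogeneous generators. These have degree at most $(t+1)b$. The algebra is a graded retract of $k[V^t]^H$, where
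$$V=V_0\oplus\tilde M^*\oplus\tilde U^*.$$
For $N\ge2$ we obtain $\beta(V,t)\ge t^{N-1}/C$ for large $t$. Since $N$ was arbitrary, the theorem holds for $H$.

A connected reductive group which is not a torus has a simple adjoint quotient, and we pull $V$ back. Finally, let $H$ be disconnected and let $V$ be a suitable $H^\circ$-module. Let $V'$ be the induced $H$-module, which has $V$ as an $H^\circ$-summand. Let $V''$ be the regular representation of $H/H^\circ$, and let $x$ be the coordinate of the basis vector $1\in V''$. Evaluation at that vector maps $k[V''\oplus V'^d]^H$ onto $k[V'^d]^{H^\circ}$, since $\sum_{h\in H/H^\circ}h(xf)$ maps to $f$. This map does not raise degrees. Hence $\beta(V''\oplus V',d)$ for $H$ is at least $\beta(V,d)$ for $H^\circ$. □

**Corollary 8.** For a connected reductive group $H$, the following are equivalent:

(a) $H$ is a torus;

(b) $\beta(V,d)$ is bounded in $d$ for every $V$;

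(c) there is an $N$ such that $\beta(V,d)=O(d^N)$ for every $V$.

**Proof.** For a torus, the indecomposable invariant monomials correspond to minimal zero-sum sequences of weights of $V^*$. There are finitely many such sequences, so (a) implies (b). Clearly (b) implies (c). Theorem 7 shows that (c) implies (a). □

## §4. Covariants of a fixed algebra

From now on $H$ is a fixed reductive subgroup of $GL_n$.

Let $A$ be a fixed finitely generated graded algebra with $A_0=k$. For $s\ge2$, a graded $A$-module has *size at most $s$* if it has a presentation with at most $s$ generators and $s$ relations, all of degree between 0 and $s$.

Over a fixed polynomial ring, the relations of such a module have a Gröbner basis of degree at most $s^C$, for any term order [L]. (Weighted variables are first replaced by powers of variables of degree 1.) The standard algorithms [E; Chapter 15] then give the following facts about modules of size at most $s$.

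(S1) The kernel, image and cokernel of a homomorphism of degree between 0 and $s$ have size at most $s^C$.

(S2) If $A'\to A$ is a fixed finite map, an $A$-module of size at most $s$ over one ring has size at most $s^C$ over the other. If $A'$ is a polynomial ring, all the modules $\operatorname{Tor}_i^{A'}(-,k)$ lie in degrees at most $s^C$.

(S3) For a fixed homogeneous $t\in A$, the $t$-power torsion is killed by $t^{s^C}$.

We shall also use the following resolution. Let a group act on a graded polynomial ring $\mathcal P$ and on a module $\mathcal F$, all of whose Tor modules lie in degrees at most $s$. Put
$$\mathcal F_0=\mathcal F,\qquad N_j=(\mathcal F_j)_{\le s},\qquad \mathcal F_{j+1}=\ker(\mathcal P\otimes N_j\to\mathcal F_j).\tag{3}$$
The Tor modules of each $\mathcal F_j$ again lie in degrees at most $s$. So the $\mathcal P\otimes N_j$ form an equivariant resolution of $\mathcal F$.

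Let $k[H]_a$ be the span of the monomials of degree at most $a$ in the entries of $h$ and $h^{-1}$. An $H$-module has *level at most $a$* if its matrix coefficients lie in $k[H]_a$. For any module $\mathcal F$, let $\mathcal F[a]\cong(\mathcal F\otimes k[H]_a)^H$ be its largest submodule of level at most $a$.

**Lemma 9.** Let $H$ act on the fixed graded algebra $A$. Let $\mathcal F$ be an equivariant graded $A$-module of size at most $s$, such that $\mathcal F_{\le s}$ has level at most $s$. Then $\mathcal F^H$ and $H^1(H,\mathcal F)$ have size at most $s^C$ over $A^H$.

**Proof.** By (S2) we may take $A$ to be a polynomial ring $\mathcal P$ on a graded $H$-module. Let $\mathcal H=\bigoplus_ak[H]_ay^a$.

For a reductive group acting on a finitely generated algebra, the cohomology algebra is finitely generated [TK]. So each $H^i(H,\mathcal P\otimes\mathcal H)$ is a finite module over $(\mathcal P\otimes\mathcal H)^H$. For $i>0$ it is $y$-power torsion, because $k[H]$ is injective. Hence a fixed power $y^c$ kills it for $1\le i\le\dim\mathcal P+3$.

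If $N$ has level at most $a$, the isomorphism $N\otimes k[H]\cong N_{\rm triv}\otimes k[H]$ and its inverse shift the filtration of $k[H]$ by at most $a$. So $y^{c+2a}$ kills $H^i(H,\mathcal P\otimes N\otimes\mathcal H)$ in the same range.

Form the resolution (3), with $s^C$ in place of $s$. For $j\le\dim\mathcal P+2$, the dimension and level of $N_j$ are at most $a_0=s^C$. The last of these syzygies is free. Filtering it by the degrees of its generators gives at most $s^C$ factors of the form $\mathcal P\otimes N$, with $N$ of level at most $a_0$. The long exact sequences now give $b\le s^C$ such that
$$y^bH^1(H,\mathcal F_j\otimes\mathcal H)=0\qquad(j=0,1,2).$$
Consequently, for $j=0,1$, the module $\mathcal F_j[a]$ lies in the image of $(\mathcal P\otimes N_j)[a+b]$.

The module $\mathcal P[a]$ is the component of $y$-degree $a$ in the finitely generated algebra $(\mathcal P\otimes\mathcal H)^H$. So its size over $\mathcal P^H$ is polynomial in $a$. Put $G_j(a)=\mathcal P[a]\otimes N_j$. Then
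$$(\mathcal P\otimes N_j)[a]\subset G_j(a+a_0)\subset(\mathcal P\otimes N_j)[a+2a_0].$$

Let $a=b+a_0$, and let $\mathcal G$ be the image of $G_0(a)$ in $\mathcal F$. It contains $\mathcal F^H$. There are $a',a''\le s^C$, with $a''\ge a$, such that the image of $G_1(a')$ contains $G_0(a)\cap\mathcal F_1$ and lies in $G_0(a'')$. Thus $\mathcal G$ is the image of $G_0(a)$ in the cokernel of $G_1(a')\to G_0(a'')$, and it has size at most $s^C$. The same bound holds for $\mathcal F^H$, which is the kernel of the $\mathcal P^H$-linear map
$$\mathcal G\to\mathcal G\otimes k[H]_{a+a_0},\qquad x\mapsto\text{coaction}(x)-x\otimes1.$$

Finally, $H^1(H,\mathcal F)\to H^1(H,\mathcal F\otimes k[H]_b)$ is zero. So $H^1(H,\mathcal F)$ is the cokernel of
$$(\mathcal F\otimes k[H]_b)^H\to(\mathcal F\otimes(k[H]_b/k))^H.$$
Both terms have size at most $s^C$ by what we have just proved. □

## §5. Vanishing on Grassmannians

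Let $1\le w\le n<d$ and $G=GL_d$. Let $P$ be the stabilizer of the span of the last $d-w$ basis vectors of $k^d$. Let $\det$ be the character of $P$ on the top exterior power of the $w$-dimensional quotient. A $P$-module $F$ gives a bundle $\mathcal L(F)$ on the Grassmannian $G/P$, with space of sections $\operatorname{ind}F$. We have $\mathcal L(\det)=\mathcal O(1)$.

**Lemma 10.** Suppose that the weights of a finite-dimensional $P$-module $F$ are polynomial of degree at most $s$. Then $\mathcal L(F)(m)$ has no higher cohomology for $m\ge s(nd+1)^2$.

**Proof.** Let $g=\dim G/P\le nd$, and let $\mathcal E$ be either tautological bundle. By Kempf's theorem, $\mathcal E(m)$ is acyclic for $m\ge1$ and $\mathcal O(m)$ is acyclic for $m\ge0$. In particular $\mathcal E$ is $(g+1)$-regular.

If a bundle $\mathcal E'$ is $m'$-regular, the kernel of $H^0(\mathcal E'(m'))\otimes\mathcal O(-m')\to\mathcal E'$ is acyclic in twists at least $m'$. This kernel is therefore $(m'+g)$-regular. So $\mathcal E$ has a left resolution whose $j$th term is a sum of copies of $\mathcal O(-m_j)$, where $m_j=(j+1)g+1$.

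We may assume that $F$ is simple. Then $\mathcal L(F)$ is obtained by applying polynomial functors, of total degree at most $s$, to the two tautological bundles and taking the tensor product. Replace the two resolutions by their associated simplicial objects and apply the functors termwise, as in [DP]. The resolutions are locally homotopy equivalent to the bundles they resolve, so the result is a resolution of $\mathcal L(F)$.

Its $j$th term is a sum of line bundles $\mathcal O(-a)$ with $0\le a\le sm_j$. Only the terms with $j\le g$ affect the higher cohomology, and $m_g\le(g+1)^2$. □

## §6. The upper bound

Let $d>n$, $S=k[M_{n,d}]$ and $R=S^H$. For a minor $\delta$ of size $i$, put $\gamma_j(\delta)=\max(0,i-j)$, and extend $\gamma_j$ additively to products of minors. Let $J_j^\tau$ be the span of the products with $\gamma_j\ge\tau$.

We use the straightening law [DEP], [BV; Chapter 4]. The standard products of minors form a basis of $S$. A product of two incomparable minors is a combination of standard products of at most two minors, each containing a minor which precedes both original factors. Straightening does not decrease any $\gamma_j$. Hence $J_j^\tau$ is a $GL_n\times G$-stable ideal with a basis of standard products. Note that $J_n^1=0$ and that $J_0^\tau$ consists of the polynomials of order at least $\tau$.

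Fix $1\le w\le n$ and positive integers $\tau_w,\dots,\tau_n$, all at most $\tau$. Put
$$M=S\Big/\sum_{j\ge w}J_j^{\tau_j}.$$
For $m\in\mathbf Z$, let $M_m$ be the image of $J_{w-1}^m$ in $M$.

**The Rees algebra and its fiber.** Let $\mathcal M=\bigoplus_{m\in\mathbf Z}M_my^m$. It is generated by $t=y^{-1}$ and the elements $\delta y^{\gamma_{w-1}(\delta)}$, one for each of the $\nu\le d^C$ minors. It is bigraded by the polynomial degree $D$ and the *Rees degree* $m$. We measure sizes with the positive grading $2D-m$, which is at least $D$ and at least $m$.

The straightening relations, together with the products of at most $\tau$ minors which have some $\gamma_j\ge\tau_j$, form a Gröbner basis for the relations of $\mathcal M$. Here we use a reverse lexicographic order refining the order on minors, with $t$ last. Each variable has exponent at most $\tau$ in the minimal initial monomials. By the Taylor resolution and semicontinuity, all shifts in the minimal free resolution of $\mathcal M$ are at most $C\tau\nu$.

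Let $q=p^r$ be the least power of $p$ with $q\ge\tau$. Let $\mathcal N$ be the quotient of $\mathcal M$ by the $q$th powers of those generators whose minors involve one of the last $d-w$ columns. The group $H\times P$ acts on $\mathcal N$.

Let $\mathcal A=\bigoplus_{m\in\mathbf Z}I^my^m$, where $I\subset k[M_{n,w}]$ is the ideal of $w\times w$ minors. This algebra is fixed, and $\mathcal N$ is a finite $\mathcal A$-module. Its generators and relations have degree at most some $\rho\le C\tau\nu$. Since $\dim\mathcal N_{\le\rho}\le(\rho+1)^{nd+1}$, the module $\mathcal N$ satisfies the hypotheses of Lemma 9 with
$$s=(d\tau)^{Cd}.$$
So $\mathcal N^H$ and $H^1(H,\mathcal N)$ have size at most $s^C$ over $\mathcal A^H$. Below, a subscript on $\mathcal N$ denotes the Rees degree.

**Lemma 11.** For $m\ge s^C$, the natural maps $M_m\to\operatorname{ind}\mathcal N_m$ have $H$-equivariant left inverses which commute with multiplication by elements of $\mathcal M$.

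**Proof.** Let $\mathcal Y$ and $\mathcal Y_0$ be the Proj of the non-negative parts of $\mathcal M$ and $\mathcal N$. Minors of size greater than $w$ are nilpotent, so the sheaves $\mathcal O(m)$ are invertible. The bounds on the free resolutions show that local cohomology, with respect to the generators of positive Rees degree, vanishes for $m\ge s^C$. In this range,
$$H^0(\mathcal Y,\mathcal O(m))=M_m,\qquad H^0(\mathcal Y_0,\mathcal O(m))=\mathcal N_m.$$

Let $\bar{\mathcal M}$ and $\bar{\mathcal Y}$ be the corresponding objects for $S/J_w^1$. Then $\bar{\mathcal Y}$ is the blow-up of the variety of matrices of rank at most $w$ along its ideal of $w\times w$ minors. These minors define a morphism $\bar{\mathcal Y}\to G/P$. By Cramer's rule, its fiber over the base point is cut out by the generators which involve one of the last $d-w$ columns.

Every element in the kernel of $\mathcal M\to\bar{\mathcal M}$ has $q$th power zero. So taking $q$th powers gives a morphism $\mathcal Y\to\bar{\mathcal Y}^{(r)}$, and hence a morphism $\psi:\mathcal Y\to(G/P)^{(r)}$. This morphism is $G$-equivariant and $H$-invariant, and its fiber over the base point is $\mathcal Y_0$.

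Pull back along the Frobenius morphism $\mathrm{Fr}:G/P\to(G/P)^{(r)}$. The resulting scheme is $G\times^P\mathcal Y_0$, so
$$\operatorname{ind}\mathcal N_m=H^0\big(\mathcal Y,\ \mathcal O(m)\otimes\psi^*\mathrm{Fr}_*\mathcal O_{G/P}\big).$$
The map $\mathcal O_{(G/P)^{(r)}}\to\mathrm{Fr}_*\mathcal O_{G/P}$ splits [MR]. Any splitting gives the required left inverses. □

Choose finitely many bihomogeneous $GL_w$-submodules $E_i\subset\mathcal A^H$, of Rees degrees $m_i\ge0$, which together with $t$ generate $\mathcal A^H$. We may assume that they have positive polynomial degree. Let $\tilde E_i\subset Ry^{m_i}$ be the $G$-span of $E_i$. It has dimension at most $d^C$. Setting the last $d-w$ columns equal to zero gives a $P$-surjection $\tilde E_i\to E_i$, and the $q$th powers of elements of $\tilde E_i$ act on $\mathcal N$ through it.

Let $\mathcal K$ be the kernel of the $P$-equivariant multiplication map
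$$\bigoplus_{m_i>0}\tilde E_i^{(r)}\otimes\mathcal N^H\to\mathcal N^H.\tag{4}$$
It is graded so that (4) preserves degrees, and it has size at most $s^C$ over $\mathcal A^H$.

**Lemma 12.** For $m\ge s^C$, the map (4) is surjective in Rees degree $m$, and
$$H^1(G/P,\mathcal L(\mathcal N_m^H))=H^1(G/P,\mathcal L(\mathcal K_m))=0.$$

**Proof.** Let $\mathcal F$ be $\mathcal N^H$ or $\mathcal K$. The polynomial ring $\operatorname{Sym}(\bigoplus E_i)[t]$ is free over its subring $\operatorname{Sym}(\bigoplus E_i^{(r)})[t]$, with a basis in degrees at most $Cq$. So the Tor modules of $\mathcal F$ over this subring lie in degrees at most $s^C$. An element of $\mathcal N^H$ of Rees degree greater than $s^C$ must therefore involve variables of positive Rees degree. This proves the surjectivity.

Every weight of $I^m$ has all its coordinates at least $m$. Hence $E_i\otimes\det^{-m_i}$ is a polynomial $GL_w$-module, so it is a quotient of a sum of tensor products of divided powers of $k^w$. It is thus a $P$-quotient of a homogeneous polynomial $G$-module $E_i'$ of dimension at most $d^C$. In this way $\mathcal F$ becomes a $P$-equivariant module over
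$$\mathcal P=\operatorname{Sym}\Big(\bigoplus_i(E_i'\otimes{\det}^{m_i})^{(r)}\Big)[t].$$
We have added at most $d^C$ variables, each of degree at most $Cq$. By the Koszul complex, the Tor modules of $\mathcal F$ over $\mathcal P$ lie in degrees at most some $s'\le s^C$.

Form the resolution (3). In Rees degree $m$, each term is a direct sum of modules $E\otimes F\otimes\det^{m'}$. Here $E$ is a $G$-module, $F$ has polynomial weights of degree at most $s'$, and $m'\ge m-s'$. By Lemma 10, every term is acyclic when $m\ge s'+s'(nd+1)^2$. Hence $\mathcal L(\mathcal F_m)$ is acyclic. □

**Proposition 13.** There are integers $1\le m_1\le m_2\le(d\tau)^{Cd}$ such that:

(a) $M_{m_1}^H\subset R'M^H$, where $R'$ is spanned by the homogeneous invariants of positive degree at most $C\tau$;

(b) every element of $(M/M_{m_2})^H$ is congruent modulo $M_{m_1}$ to an element of $M^H$.

**Proof.** Take $m_1\le s^C$ so large that Lemmas 11 and 12 apply in Rees degree $m_1$ and in all the Rees degrees obtained from it by the shifts in (4). By Lemma 12, the map (4) remains surjective in Rees degree $m_1$ after applying ind. The left inverses of Lemma 11 then express each element of $M_{m_1}^H$ as a sum of products of elements of $M^H$ with $q$th powers of elements of the $\tilde E_i$. This proves (a).

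By Lemma 9 and (S3), there is $c\le s^C$ such that $t^c$ kills the $t$-power torsion in $H^1(H,\mathcal N)$. Put $m_2=m_1+c$. An element of $(M/M_{m_2})^H$ has an obstruction class $\xi\in H^1(H,M_{m_2})$, and $t^{m_2}\xi=0$. We must show that $\eta=t^c\xi\in H^1(H,M_{m_1})$ is zero.

For every $g\in G$, the image of $g\xi$ in $H^1(H,\mathcal N)$ is $t$-power torsion. So $g\eta$ maps to zero in $H^1(H,\mathcal N_{m_1})$.

View a cocycle for $\eta$ as taking values in the sections of $\mathcal L(\mathcal N_{m_1})$. Cover $G/P$ by affine open sets over which $G\to G/P$ is trivial. On each of them the class of the cocycle vanishes at every point, so the cocycle is the coboundary of a local section. The differences of these sections form a Čech cocycle of $\mathcal L(\mathcal N_{m_1}^H)$. By Lemma 12, we can correct the sections so that they glue. Thus $\eta$ maps to zero in $H^1(H,\operatorname{ind}\mathcal N_{m_1})$, and Lemma 11 gives $\eta=0$. □

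**Theorem 14.** Let $H$ be a reductive group and let $V$ be an $H$-module of dimension $n$. There is a constant $C$ such that $\beta(V,d)\le d^{Cd^n}$ for all $d\ge2$.

**Proof.** We may replace $H$ by its image in $GL_n$ and assume that $d>n$. Start with $M^{(n)}=S$ and $\tau_n=1$. Given $M^{(w)}$, apply Proposition 13 and put $\tau_{w-1}=m_2$ and $M^{(w-1)}=M^{(w)}/M^{(w)}_{m_2}$. Each step replaces a bound $\tau$ by $(d\tau)^{Cd}$. After $n$ steps, all the $\tau_j$, and all the degrees of the multipliers in Proposition 13(a), are at most $b=d^{Cd^n}$.

Let $R'$ be spanned by the homogeneous invariants of positive degree at most $b$. We show by induction on $w$ that every homogeneous $f\in(M^{(w)})^H$ of degree greater than $b$ lies in $R'(M^{(w)})^H$. For $w=0$ there is nothing to prove, since $M^{(0)}$ vanishes in these degrees.

For $w>0$, write $M=M^{(w)}$. By induction, the image of $f$ in $M/M_{m_2}$ is $\sum r_if_i$, with $r_i\in R'$ and $f_i$ invariant. By Proposition 13(b), each $f_i$ is congruent modulo $M_{m_1}$ to some $f_i'\in M^H$. Then $f-\sum r_if_i'$ lies in $M_{m_1}^H$, which is contained in $R'M^H$ by Proposition 13(a).

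For $w=n$, the statement says that $R$ is generated in degrees at most $b$. □

**Note.** The only step of the proof which is not polynomial in $d$ is the estimate for $\dim\mathcal N_{\le\rho}$. We do not know whether $\beta(V,d)$ is bounded by a polynomial in $d$ for each fixed $V$. By Theorem 7, the degree of such a polynomial would have to depend on $V$, even for $H=SL_2$.
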